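# Supersymmetric Quantum Mechanics and Sharp Bounds on F-theory Yukawa Couplings in Non-Constant Backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The fermions localized on a 7-brane matter curve are the ground states of an $N=2$ supersymmetric quantum mechanics without central charge. We study this system for position-dependent abelian flux and a curved Kähler metric, on all three curves of a Yukawa point and with no perturbative expansion. If the flux and the metric lie between constant ones, and the flux along the curve is uniformly positive, then supersymmetry is unbroken and the spectrum has a gap. The ground states correspond one to one to the square-integrable holomorphic functions on the curve. Their kinetic terms, and the normalized Yukawa coupling, lie between the values taken in two constant backgrounds, with equality whenever the background is constant. The upper bound on the coupling uses only local data and holds in every global completion, up to an explicit finite-size factor. The lower bound shows that the $U(1)$ symmetry of the algebra does not by itself forbid proton decay.

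## Introduction

In F-theory GUTs, charged matter lives on curves in the complex surface $S$ wrapped by the 7-branes, and Yukawa couplings arise where three curves meet [1, 2]. The holomorphic coupling is a residue, independent of the gauge flux and of the metric [3]. The physical coupling also involves the kinetic terms, which depend on both.

Oikonomou related the localized fermions to an $N=2$ supersymmetric quantum mechanics (SUSY QM) [4, 5]. In [5] the algebra was found with constant diagonal flux on the curves $z_1=0$ and $z_2=0$. The Higgs curve with flux was left open, with the suggestion that a central charge might be needed, and non-constant flux was not treated. For special metric perturbations it was argued that the index is unchanged, but no information on the perturbed solutions was obtained.

For constant flux and a flat metric, the wave functions and their norms are known in closed form [6, 7, 8], and they underlie the local computations of fermion masses [9]. Varying fluxes and metrics have been treated in low orders of perturbation theory [6, 10]. Kawano, Tsuchiya and Watari reduced the kinetic term to an integral over the curve [11]. Their integrand contains a component of the unknown wave function, and they left its relation to the holomorphic data open in general. The limit of an infinitely steep Higgs field belongs to the theory of Bismut and Lebeau [12].

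Here we prove a comparison theorem. It determines the space of ground states in a non-constant background, and it bounds their kinetic terms and physical Yukawa coupling from both sides. To our knowledge no such bounds were available before. The main tool is the sharp Ohsawa–Takegoshi extension theorem.

Section 1 sets up the equations and section 2 gives the algebra. Section 3 proves the comparison theorem, and section 4 applies it to the three curves of [5]. Section 5 treats the Yukawa coupling, section 6 the $U(1)$ symmetry, and section 7 contains the conclusions.

## 1. Localized Fermions in a General Abelian Background

We use the twisted eight-dimensional super Yang–Mills theory of [1], with the Higgs field and the flux in the Cartan subalgebra. Fix a charge sector and a coordinate patch $U\subset\mathbb C^2$. The sector sees a holomorphic Higgs field $\Phi\,dz_1\wedge dz_2$. In holomorphic gauge its covariant derivatives are $\bar\partial_j$ and $\partial_j-\partial_jh$, with $h$ smooth and real.

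We regard the flux $F_{j\bar k}=\partial_j\bar\partial_kh$ and the metric $g_{j\bar k}$ as Hermitian forms. Thus $F(x,y)=F_{j\bar k}x^j\bar y^k$ and $F(x)=F(x,x)$, and inequalities between forms have their usual meaning. The D-term equation is $\omega\wedge F=0$. Our estimates hold whether or not it is imposed.

A zero mode $\Psi=(\psi,\chi)$, with $\psi=\psi_{\bar k}d\bar z_k$, satisfies

$$
\bar\partial\psi=0,\qquad \bar\partial\chi=\Phi\psi,\qquad 
e^{h}\partial_j\big(e^{-h}\det g\;g^{j\bar k}\psi_{\bar k}\big)=\bar\Phi\chi . \tag{1}
$$

Up to a universal constant its kinetic term is [10, 11]

$$
\|\Psi\|^2=\int|\Psi|^2e^{-h}d^4z,\qquad |\Psi|^2=|\chi|^2+|\psi|_\gamma^2,\qquad 
|\psi|^2_\gamma=\max_{x\ne0}\frac{|\psi(x)|^2}{\gamma(x)} . \tag{2}
$$

Here $d^4z$ is Lebesgue measure, $\psi(x)=\psi_{\bar k}\bar x^k$ and $\gamma=g/\det g$. The inverse of $\gamma$ is the adjugate of $g$. For $2\times2$ matrices the adjugate is linear and preserves positivity, so $g\le g'$ implies $\gamma\ge\gamma'$.

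We take

$$
\Phi=n_1z_1+n_2z_2\not\equiv0 . \tag{3}
$$

Near a transverse intersection of two curves this is no restriction. Write their Higgs fields as $x_j\,p(x)\,dx_1\wedge dx_2$ for $j=1,2$, with $p(0)\ne0$, and set

$$
z_j=a(x)\,x_j,\qquad a(x)^3=3\int_0^1p(sx)\,s^2ds .
$$

Then $a^3+\frac13x_k\partial_k(a^3)=p$, so the two fields become exactly $z_j\,dz_1\wedge dz_2$. All nonlinear terms have moved into $g$ and $h$.

The curve $\Sigma=\{\Phi=0\}$ has the tangent vector $\tau=(n_2,-n_1)$. Each vector $v$ with $\Phi(v)=1$ defines coordinates

$$
z=wv+u\tau,\qquad w=\Phi,\qquad d^4z=d^2w\,d^2u . \tag{4}
$$

By (1), the restriction $f(u)=\chi(u\tau)$ is holomorphic. We call it the *profile* of $\Psi$ and put

$$
\|f\|_\Sigma^2=\int|f(u)|^2e^{-h(u\tau)}d^2u .
$$

## 2. The $N=2$ Supersymmetric Quantum Mechanics Algebra

Let $\theta$ be a variable of degree one that anticommutes with itself and with $d\bar z_1,d\bar z_2$. It stands for $dz_1\wedge dz_2$ and has squared length $1/\det g$. The Hilbert space

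$$
\mathcal H=\mathcal H^0\oplus\mathcal H^1\oplus\mathcal H^2\oplus\mathcal H^3
$$

consists of the forms in $d\bar z_1,d\bar z_2,\theta$ that are square integrable with measure $e^{-h}\det g\,d^4z$. We define

$$
Q=\bar\partial+\Phi\,\theta \tag{5}
$$

on all states whose image, as a distribution, lies in $\mathcal H$. If $U$ has a boundary, this choice amounts to free boundary conditions.

The operator $Q$ is closed, and $Q^2=0$ because $\Phi$ is holomorphic. Let $\mathcal R$ be the degree and $W=(-1)^{\mathcal R}$ the Witten parity. Then

$$
Q^2=Q^{\dagger2}=0,\qquad \{Q,Q^\dagger\}=H,\qquad \{W,Q\}=0,\qquad [\mathcal R,Q]=Q . \tag{6}
$$

For $\xi\in\mathcal H^0$ and $\Psi=\psi+\chi\theta\in\mathcal H^1$ we have

$$
Q\xi=\bar\partial\xi+\Phi\xi\,\theta,\qquad Q\Psi=\bar\partial\psi+(\bar\partial\chi-\Phi\psi)\,\theta .
$$

Hence $Q\Psi=0$ gives the first two equations in (1), and $Q^\dagger\Psi=0$ gives the third. The zero modes are the ground states of degree one, and their Hilbert space norm is (2). They are smooth because $H$ is elliptic.

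The algebra therefore exists on every curve, for every flux and metric, with no central charge. The $2\times2$ operators of [5] arise when one component of $\psi$ can be set to zero. The difficulty met there on the Higgs curve disappears once all components are kept.

The ingredients of this section are known. The complex (5) is the deformation complex of the Higgs bundle [2, 3], and $Q+Q^\dagger$ on odd states is the $4\times4$ Dirac operator of [7, 8]. Its M-theory counterpart was used as a supercharge in [13]. Our results concern its ground states and their norms.

## 3. Ground States and Kinetic Terms for Non-Constant Flux and Metric

Suppose that there are constant Hermitian forms $F_\pm$, $g_\pm$ such that on $U$

$$
F_-\le F\le F_+,\qquad 0<g_-\le g\le g_+,\qquad N_\pm:=F_\pm(\tau)\ge0 . \tag{7}
$$

The forms $F_\pm$ may be indefinite, and the differences $F_+-F_-$ and $g_+-g_-$ need not be small. We write $\gamma_\pm=g_\pm/\det g_\pm$, so that $\gamma_+\le\gamma\le\gamma_-$.

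We use the following result of Ohsawa [14, Theorem 4.1], which goes back to Guan and Zhou [15]. See also [16, Theorem 1.1].

> **Extension theorem.** Let $\Omega\subset\mathbb C^d$ be a pseudoconvex domain with last coordinate $w$, let $\phi$ be plurisubharmonic on $\Omega$, and let $\alpha>0$. Every holomorphic $f$ on $\Omega'=\Omega\cap\{w=0\}$ has a holomorphic extension $E$ to $\Omega$ with
> $$\int_\Omega|E|^2e^{-\phi-\alpha|w|^2}\le\frac\pi\alpha\int_{\Omega'}|f|^2e^{-\phi}. \tag{8}$$
> For $d=1$ the last integral means $|f(0)|^2e^{-\phi(0)}$.

Balls, polydiscs, $\mathbb C^2$ and all plane domains are pseudoconvex.

### 3.1 The comparison constant

Let $F$ and $g$ be constant, with $F(\tau)\ge0$. For $\Phi(v)=1$, let $k(v)$ be the positive root of

$$
kF(v)+k^2\gamma(v)=1 . \tag{9}
$$

Since $F(\tau)\ge0$, $k(v)$ tends to zero as $v\to\infty$. We may therefore define

$$
\kappa(F,g)=\max_{\Phi(v)=1}k(v). \tag{10}
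$$

This number decreases when $F$ grows and increases when $g$ grows.

The Hermitian form $\kappa F+\kappa^2\gamma-|\Phi|^2$ is non-negative and vanishes at a maximizing $v$. That vector lies in its kernel, and pairing it with $\tau$ gives

$$
F(\tau,v)+\kappa\,\gamma(\tau,v)=0 . \tag{11}
$$

For the background (7) we set

$$
\kappa_L=\kappa(F_+,g_-),\qquad \kappa_U=\kappa(F_-,g_+).
$$

### 3.2 The lower bound

Take $v$ maximizing for $(F_+,g_-)$, and assume that $U$ contains the polydisc $P=\{|w|<R,\ |u|<r\}$. Put

$$
M=F_+(v),\qquad t^2=\gamma_-(v),\qquad \mu=1/\kappa_L,\qquad \sigma=2\mu-M .
$$

Equation (9) reads $t^2+\mu^2=\mu\sigma$, so $\sigma>0$.

Let $\Psi$ be smooth with $Q\Psi=0$, and fix $u$. On the disc $|w|<R$ we have

$$
\bar\partial_w\chi=w\,\psi(v),\qquad |\Psi|^2\ge|\chi|^2+|\psi(v)|^2/t^2 .
$$

The function $\phi=M|w|^2-h$ is subharmonic on this disc. By (8) with $\alpha=\sigma$ there is a holomorphic $G(w)$ with

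$$
G(0)=1,\qquad \int_{|w|<R}|G|^2e^{h-2\mu|w|^2}d^2w\le\frac\pi\sigma\,e^{h(u\tau)} . \tag{12}
$$

Let $\rho(s)$ be a Lipschitz function of $s=|w|^2$ with compact support in the disc. The Cauchy–Pompeiu formula, applied to $\chi G\rho$, gives

$$
\rho(0)f(u)=-\frac1\pi\int G\,\big(\rho\,\psi(v)+\rho'\chi\big)\,d^2w . \tag{13}
$$

Choose $\rho=\max(e^{-\mu s}-e^{-\mu R'^2},0)$ with $R'<R$. Then

$$
t^2\rho^2+\rho'^2\le(t^2+\mu^2)e^{-2\mu s}=\mu\sigma\,e^{-2\mu s}.
$$

The Cauchy–Schwarz inequality and (12) turn (13) into

$$
\rho(0)^2|f(u)|^2\le\frac{\mu}{\pi}\,e^{h(u\tau)}\int_{|w|<R}|\Psi|^2e^{-h}d^2w .
$$

Letting $R'\to R$ and integrating over $u$, we obtain

$$
\int_P|\Psi|^2e^{-h}d^4z\ \ge\ \pi\kappa_L\big(1-e^{-R^2/\kappa_L}\big)^2\int_{|u|<r}|f|^2e^{-h}d^2u . \tag{14}
$$

Only the inequalities $F\le F_+$ and $g\ge g_-$ on $P$ were used.

### 3.3 The upper bound

Now let $U$ be pseudoconvex, and let $f$ be holomorphic on $\Sigma\cap U$ with finite norm. Take $v$ maximizing for $(F_-,g_+)$, and define

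$$
\ell(z)=\gamma_+(z,v),\qquad \alpha=\kappa_U^{-1}+\kappa_U\gamma_+(v).
$$

In the coordinates (4),

$$
F_-(z)+2\kappa_U\,\mathrm{Re}(w\bar\ell)=\alpha|w|^2+N_-|u|^2 . \tag{15}
$$

The mixed terms cancel by (11), and the coefficient of $|w|^2$ follows from (9). Since $F\ge F_-$ and $N_-\ge0$, the function

$$
\phi=h+2\kappa_U\,\mathrm{Re}(w\bar\ell)-\alpha|w|^2
$$

is plurisubharmonic, even when the flux is indefinite. It equals $h$ on $\Sigma$.

Let $E$ be the extension of $f$ given by (8), and form the trial state

$$
\widetilde\Psi=E\,e^{-\kappa_Uw\bar\ell}\,\big(\theta-\kappa_U\,d\bar\ell\big). \tag{16}
$$

It satisfies $Q\widetilde\Psi=0$ and has profile $f$. Since $|d\bar\ell|_\gamma^2\le\gamma_+(v)$,

$$
\|\widetilde\Psi\|^2\le\big(1+\kappa_U^2\gamma_+(v)\big)\frac\pi\alpha\|f\|_\Sigma^2=\pi\kappa_U\|f\|_\Sigma^2 . \tag{17}
$$

Subtract from $\widetilde\Psi$ its orthogonal projection onto the closure of $Q\mathcal H^0$. The remainder $\Psi$ is a ground state, and its norm is no larger.

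It remains to check that the profile is unchanged. In a small polydisc centred on $\Sigma$, take a test function $\beta(u)$ and a smooth cutoff $\rho(|w|^2)$ with $\rho(0)=1$. The functional

$$
(\psi,\chi)\mapsto\int\beta\,\big(\rho\,\psi(v)+\rho'\chi\big)\,d^4z
$$

is continuous on $\mathcal H^1$. It vanishes on $Q\xi$, for which the integrand is $\bar\partial_w(\beta\rho\xi)$. It therefore takes the same value on $\Psi$ and $\widetilde\Psi$. By (13) with $G=1$, its value on a smooth closed state is $-\pi$ times the integral of $\beta$ against the profile. Hence the profiles agree.

Thus every $f$ of finite norm is the profile of a ground state with

$$
\|\Psi\|^2\le\pi\kappa_U\|f\|^2_\Sigma . \tag{18}
$$

### 3.4 Unbroken supersymmetry, the gap and localization

For the rest of this section, $U=\mathbb C^2$ and $N_->0$. The metric is complete, so estimates for smooth compactly supported states extend to the domains of $Q$ and $Q+Q^\dagger$ by cutoffs and mollification.

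**Existence.** Apply (8) on $\Sigma$ with $\phi=h-N_-|u|^2$ and $\alpha=N_-/2$. We obtain an entire $f\ne0$ with $\int|f|^2e^{-h+N_-|u|^2/2}d^2u<\infty$. All its polynomial multiples have finite norm. By (18) there are infinitely many independent ground states.

**Uniqueness.** On a line $u=\text{const}$, with weight $e^{-h}$, the operator $D=\bar\partial_w-bw$ obeys $[D,D^\dagger]=h_{w\bar w}-2b$. For a large constant $b$ this is at most $-1$, so $\|D\xi\|\ge\|\xi\|$. Hence, for compactly supported $\xi$,

$$
\int|\xi|^2e^{-h}d^2w\le(1+b^2)\int\big(|\bar\partial_w\xi|^2+|w\xi|^2\big)e^{-h}d^2w . \tag{19}
$$

Suppose that a ground state $\Psi$ has profile zero. Then $\xi=\chi/w$ is locally bounded and satisfies $\bar\partial\xi=\psi$ off $\Sigma$. The equation extends across $\Sigma$ in the sense of distributions, so $\xi$ is smooth.

Apply (19) to $\rho(|w|^2/L^2)\,\xi$, with $\rho$ a cutoff, and integrate over $u$. The derivative of the cutoff contributes $O(L^{-4})\|\Psi\|^2$. Letting $L\to\infty$ shows that $\xi\in\mathcal H^0$. Then $\Psi=Q\xi$, and $\|\Psi\|^2=\langle\xi,Q^\dagger\Psi\rangle=0$.

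Inequality (19) also shows that $Q$ is injective on $\mathcal H^0$ and has closed range there.

**Degrees two and three.** Let $\mathcal H'$ be the space of forms with weight $h'=h+2b|w|^2$, Lebesgue measure, and orthonormal frame $(e_1,e_2,e_3)=(d\bar w,d\bar u,\theta)$. The map

$$
\Psi'\mapsto e^{-b|w|^2}\,\Psi'\big|_{\theta\to\theta-b\,d\bar w}
$$

is a bounded isomorphism $\mathcal H'\to\mathcal H$ that commutes with $Q$.

On $\mathcal H'$ write $Q=\sum_je_jD_j$ with $(D_1,D_2,D_3)=(\bar\partial_w,\bar\partial_u,w)$. The Hamiltonian of $\mathcal H'$ is

$$
H'=\sum_jD_j^\dagger D_j+\sum_{j,k}\mathcal M_{jk}\,e_je_k^\dagger,\qquad 
\mathcal M=\big([D_j,D_k^\dagger]\big)=
\begin{pmatrix}h'_{w\bar w}&h'_{u\bar w}&1\\ h'_{w\bar u}&h'_{u\bar u}&0\\ 1&0&0\end{pmatrix}.
$$

In degree $p$, the second term is bounded below by the sum of the $p$ lowest eigenvalues of $\mathcal M$.

Put $a=\max(N_-/2,\,4/N_-)$. For large $b$, the upper left block of $\mathcal M$ is everywhere at least $\mathrm{diag}(a,N_-/2)$. The lowest eigenvalue of $\mathcal M$ is then at least $-1/a\ge-N_-/4$, and the other two are at least $N_-/2$. Hence $H'\ge N_-/4$ in degrees two and three.

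Such an estimate implies $\ker Q=\mathrm{im}\,Q$ in these degrees [17]. The isomorphism carries this equality over to $\mathcal H$, so there are no ground states of degree two or three. Moreover, $Q$ now has closed range in every degree, which means that zero is an isolated point of the spectrum of $H$.

**Localization.** We use an argument of Agmon type [18]. Let $\nu=g_+(\tau)^{1/2}$, so that $|d\bar\Phi|_\gamma=g(\tau)^{1/2}\le\nu$. With $s=|\Phi|^2$, put

$$
\zeta(s)=e^{2\min(s,s_0)/\nu}-1,\qquad \xi=\zeta\chi/\Phi .
$$

Then $\xi\in\mathcal H^0$ and $Q\xi=\zeta\Psi+\zeta'\chi\,d\bar\Phi$. For a ground state, $\langle Q\xi,\Psi\rangle=0$ gives

$$
\int\zeta|\Psi|^2e^{-h}d^4z\le\frac\nu2\int\zeta'|\Psi|^2e^{-h}d^4z=\int_{s<s_0}(\zeta+1)|\Psi|^2e^{-h}d^4z .
$$

If $T$ is the part of $\|\Psi\|^2$ coming from $s>s_0$, this says $(e^{2s_0/\nu}-1)T\le\|\Psi\|^2-T$.

Together with (18), and with (14) for $R,r\to\infty$, these steps prove our first main result.

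> **Theorem 1.** Let (7) hold on $\mathbb C^2$ with $N_->0$. Then supersymmetry is unbroken, $H$ has a spectral gap, and all ground states have degree one. The map $\Psi\mapsto f$ is an isomorphism from the ground states onto the entire functions with $\|f\|_\Sigma<\infty$, and
> $$\pi\,\kappa(F_+,g_-)\,\|f\|_\Sigma^2\ \le\ \|\Psi\|^2\ \le\ \pi\,\kappa(F_-,g_+)\,\|f\|_\Sigma^2 . \tag{20}$$
> The fraction of $\|\Psi\|^2$ in the region $|\Phi|^2>s_0$ is at most $\exp\big(-2s_0/\sqrt{g_+(\tau)}\big)$.

Since (20) is an inequality of quadratic forms, it bounds the whole kinetic matrix of any set of generations. For a constant background its two sides coincide, so the constants are optimal. The localization bound does not depend on the flux.

## 4. The Three Matter Curves

### 4.1 Constant flux

We first compare with known solutions. The background of [5] has a flat metric and, in each sector, $h=2M_1|z_1|^2+2M_2|z_2|^2$. For $F(\tau)\ge0$, the kernel condition of section 3.1 gives

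$$
v^j=\frac{\bar n_j}{\kappa(\kappa+2M_j)},\qquad 
\kappa=\frac{|n_1|^2}{\kappa+2M_1}+\frac{|n_2|^2}{\kappa+2M_2}, \tag{21}
$$

where $\kappa$ is the root with $\kappa>\max(0,-2M_1,-2M_2)$. The trial state (16) with $E=f(u)$ is

$$
\chi=f(u)\exp\Big(-\Phi\sum_j\frac{\bar n_j\bar z_j}{\kappa+2M_j}\Big),\qquad 
\psi_{\bar j}=-\frac{\bar n_j}{\kappa+2M_j}\,\chi .
$$

Substitution shows that it solves (1) exactly. These are the Gaussian modes of [6, 7, 8]. With $t_j=m^2q_j$, the three curves are as follows.

| Curve | $\Phi$ | $F(\tau)$ | $\kappa$ |
|---|---|---|---|
| $\Sigma_1$ | $t_1z_1$ | $2M_2t_1^2$ | $-M_1+\sqrt{M_1^2+t_1^2}$ |
| $\Sigma_2$ | $t_2z_2$ | $2M_1t_2^2$ | $-M_2+\sqrt{M_2^2+t_2^2}$ |
| $\Sigma_3$ (Higgs) | $-t_1z_1-t_2z_2$ | $2M_1t_2^2+2M_2t_1^2$ | the root of (21) |

**Table 1: Comparison constants for constant diagonal flux.**

The first two values of $\kappa$ are the constants $\lambda_1,\lambda_2$ of [5].

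### 4.2 Curved metrics and non-constant flux

At fixed $h$, the space of profiles in Theorem 1 does not involve the metric. A bounded deformation of $g$ therefore preserves each zero mode, on all three curves. This is stronger than invariance of an index. (On $\mathbb C^2$ the kernel is infinite dimensional, so the operators are not Fredholm.)

We also learn how far the true mode is from the Gaussian form (16). Since $\Psi$ is an orthogonal projection of $\widetilde\Psi$, (17) and (20) give

$$
\|\widetilde\Psi-\Psi\|^2=\|\widetilde\Psi\|^2-\|\Psi\|^2\le\Big(\frac{\kappa_U}{\kappa_L}-1\Big)\|\Psi\|^2 . \tag{22}
$$

On all of flat $\mathbb C^2$ the D-term equation makes the entries of $F$ harmonic, so a bounded flux is constant. Supersymmetric non-constant fluxes obeying (7) thus require either a curved metric or a finite patch.

For an example of the first kind, take any smooth real functions $g_j(z_j,\bar z_j)$ with $|g_j-1|\le\epsilon<3/5$. In the three sectors set

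$$
g=\mathrm{diag}(g_1,g_2),\qquad F_i=c_i\,\mathrm{diag}(g_1,-g_2),\qquad (c_1,c_2,c_3)=(-2c,c,c),\qquad t_2=2t_1, \tag{23}
$$

with $c>0$. The fluxes are closed, sum to zero and satisfy $\omega\wedge F_i=0$. Condition (7) holds with $N_-$ equal to $2ct_1^2(1-\epsilon)$, $4ct_1^2(1-\epsilon)$ and $ct_1^2(3-5\epsilon)$ respectively. Theorem 1 therefore applies to the three curves simultaneously.

## 5. Physical Yukawa Couplings

Consider three sectors with $\sum_i\Phi_i=0$ and $\sum_ih_i=0$. Their curves meet at the origin, where $d\Phi_1\wedge d\Phi_2=J\,dz_1\wedge dz_2$ with $J\ne0$. Up to a group theory factor and the eight-dimensional gauge coupling, the holomorphic coupling $Y$ is the integral of the top component of $\Psi_1\Psi_2\Psi_3$. It depends only on the $Q$-cohomology classes and is given by residues [3].

We recall the computation to fix the constant. Let $\rho_i=\rho(|\Phi_i|^2/\varepsilon^2)$, where $\rho$ is a cutoff equal to one near zero. For $i=1,2$ replace $\Psi_i$ by

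$$
\Psi_i-Q\big((1-\rho_i)\chi_i/\Phi_i\big)=\rho_i\Psi_i+\varepsilon^{-2}\rho_i'\,\chi_i\,d\bar\Phi_i .
$$

In the patch, the integrand is now supported within a distance $O(\varepsilon)$ of the origin. As $\varepsilon\to0$ only the term with $\rho_1'\rho_2'$ survives, and the origin contributes

$$
Y=\frac{\pi^2}{J}\,f_1(0)f_2(0)f_3(0). \tag{24}
$$

On a non-compact surface we take this residue as the definition of $Y$, following [3].

Since (24) factorizes, only one coupling is non-zero in suitable orthonormal bases. It is the coupling of the heaviest generation,

$$
\widehat Y=\sup\frac{|Y|}{\|\Psi_1\|\|\Psi_2\|\|\Psi_3\|}=\frac{\pi^2}{|J|}\sqrt{\mathcal B_1\mathcal B_2\mathcal B_3},\qquad 
\mathcal B_i=\sup_{\Psi_i}\frac{|f_i(0)|^2e^{-h_i(0)}}{\|\Psi_i\|^2}. \tag{25}
$$

The suprema run over zero modes, and the norms are taken over the whole surface.

We bound each $\mathcal B_i$, dropping the index. On $\Sigma$ the function $|f|^2e^{-h+N_+|u|^2}$ is subharmonic. For $N_+>0$ the mean value inequality gives

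$$
\int_{|u|<r}|f|^2e^{-h}d^2u\ \ge\ \frac{\pi}{N_+}\big(1-e^{-N_+r^2}\big)\,|f(0)|^2e^{-h(0)} .
$$

The full norm is at least the integral over $P$, so (14) yields

$$
\mathcal B\le\frac{N_+}{\pi^2\kappa_L}\,\big(1-e^{-R^2/\kappa_L}\big)^{-2}\big(1-e^{-N_+r^2}\big)^{-1}. \tag{26}
$$

Conversely, suppose that the whole surface is a pseudoconvex domain and that $N_->0$. Apply (8) on the component of $\Sigma$ through the origin, with $\phi=h-N_-|u|^2$ and $\alpha=N_-$. This gives a profile with $f(0)=1$ and $\|f\|_\Sigma^2\le\pi e^{-h(0)}/N_-$, which we extend by zero to any other components. By (18),

$$
\mathcal B\ge\frac{N_-}{\pi^2\kappa_U}. \tag{27}
$$

For a constant metric $g$ and a triple $F=(F_1,F_2,F_3)$ of constant forms, define

$$
\mathcal Y(F,g)=\frac1{\pi|J|}\prod_{i=1}^3\sqrt{\frac{F_i(\tau_i)}{\kappa_i(F_i,g)}}\,, \tag{28}
$$

where $\kappa_i$ is (10) for $\Phi_i$. Inserting (26) and (27) in (25), we arrive at the second main result.

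> **Theorem 2.**
>
> (a) Let $S$ be any Kähler surface, compact or not, containing a patch $U$ as above. Suppose that $F_i\le F_{i+}$ and $g\ge g_-$ on $U$, with $N_{i+}>0$. Suppose also that $U$ contains the three polydiscs of section 3.2, with radii $R_i,r_i$. Then, whatever the background outside $U$,
> $$\widehat Y\le\mathcal Y(F_+,g_-)\prod_{i=1}^3\big(1-e^{-R_i^2/\kappa_{iL}}\big)^{-1}\big(1-e^{-N_{i+}r_i^2}\big)^{-1/2}. \tag{29}$$
>
> (b) If $S=U$ is pseudoconvex and (7) holds in each sector with $N_{i-}>0$, then $\widehat Y\ge\mathcal Y(F_-,g_+)$.
>
> (c) If in addition $U=\mathbb C^2$, then
> $$\mathcal Y(F_-,g_+)\ \le\ \widehat Y\ \le\ \mathcal Y(F_+,g_-). \tag{30}$$
> For a constant background both bounds are attained.

Local model building usually assumes that the Gaussian normalization approximates the global one [9]. Part (a) needs no such assumption. No global completion can raise the coupling generated at the point above (29), which differs from a constant-flux value by exponentially small terms when the patch is large. It also applies to a non-chiral Higgs curve, because only the bound $F_+$ has to be positive along the curve.

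As an example on a finite patch, take a flat ball and

$$
\Phi_j=t\big(z_1\cos\tfrac{2\pi j}3+z_2\sin\tfrac{2\pi j}3\big),\qquad j=1,2,3 .
$$

Let $F_j^0$ have eigenvalue $B>0$ along $\Sigma_j$ and $-B$ in the orthogonal direction. These forms are traceless and sum to zero. Add to the potentials $h_j$ any harmonic functions with zero sum whose complex Hessians have operator norm at most $\delta<B$. The D-term equation still holds, and we may take $F_{j\pm}=F_j^0\pm\delta$. Equations (21) and (28) give the constants of parts (a) and (b) in closed form:

$$
\mathcal Y(F_\pm,1)=\frac{2}{\sqrt3\,\pi t^2}\left[(B\pm\delta)\left(\sqrt{t^2+\tfrac14(B\mp\delta)^2}-\tfrac12(B\mp\delta)\right)\right]^{3/2}.
$$

## 6. The Global $U(1)$ Symmetry and Proton Decay Operators

The R-symmetry of (6) is $e^{ia\mathcal R}$. By Theorem 1 it multiplies every zero mode of every sector, the Higgs included, by the same phase.

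One may also multiply each sector by its own constant phase $e^{ib_i}$. In the setting of Theorem 2(c) the cubic coupling is non-zero, so it is invariant exactly when

$$
b_1+b_2+b_3\in2\pi\mathbb Z .
$$

These phases form the $U(1)\times U(1)$ under which the sectors have charges $(1,0)$, $(0,1)$ and $(-1,-1)$. This group is already contained in the gauge group at the intersection point, so it gives no further selection rule on the coupling.

Consider now an $SO(12)$ point of an $SU(5)$ model with the background (23). Let the three curves carry the matter multiplets $\mathbf{10}$, $\bar{\mathbf5}$ and $\bar{\mathbf5}'$. Each sector has an unbroken $N=2$ SUSY QM. Nevertheless the operator $\mathbf{10}\cdot\bar{\mathbf5}\cdot\bar{\mathbf5}'$, which contains $QD^cL$, $LLE^c$ and $U^cD^cD^c$, has a normalized coefficient of at least $\mathcal Y(F_-,g_+)>0$.

The exclusion of these operators in [5] therefore rests on the requirement, made there, that certain phases of the matter curves be symmetries while the Higgs stays neutral. Like matter parity, this is an additional condition on the model. It does not follow from the algebra.

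## 7. Conclusions

The $N=2$ SUSY QM of [5] extends without central charge to the Higgs curve, to non-constant flux and to curved metrics. For bounded backgrounds on $\mathbb C^2$ with uniformly positive flux along the curve, we determined its space of ground states and proved a spectral gap and Gaussian localization. The kinetic terms obey the sharp comparison (20), and the physical Yukawa coupling obeys (30). The constant-flux formulas of local models thus become rigorous bounds for varying backgrounds, and the upper bound (29) survives in every global completion.

The results hold in the classical eight-dimensional gauge theory, for backgrounds that are abelian near the intersection point. They do not cover T-branes, and hence do not cover the $E_6$ point with monodromy. We have also not proved a lower bound on the coupling for compact $S$, where the existence of zero modes is a global question.
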